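\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cont}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}

\subjclass[2020]{22A05, 20B27, 03C35, 20E18, 22A15, 16E50}
\keywords{Small index property, automatic continuity, oligomorphic group, profinite group, Polish topology, continuous ring}

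\title{The small index property does not imply automatic continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a countable $\omega$-categorical structure whose automorphism group has the small index property but admits a discontinuous homomorphism onto a Polish group. This answers a question of Elliott et al., in the form stated by Marimon and Pinsker. All homomorphisms from this group to the full transformation monoid $\N^\N$, the symmetric inverse monoid $I_\N$, or the unitary group $U(\ell^2)$ are continuous, and yet the group has $2^{2^{\aleph_0}}$ second countable Hausdorff group topologies and no finest one. There is a profinite group with the same properties. The discontinuous homomorphisms come from the self-injectivity of von Neumann's continuous ring. We also obtain a Polish group with the small index property and $2^{2^{\aleph_0}}$ Polish group topologies.
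\end{abstract}

\maketitle

\section{Introduction}

Recall that a topological space is \emph{Polish} if it is separable and has a compatible complete metric. The group $S_\N$ of permutations of $\N$, the monoid $\N^\N$ of self-maps of $\N$, and the monoid $I_\N$ of bijections between subsets of $\N$ all carry natural Polish topologies making composition continuous. The closed subgroups of $S_\N$ are the automorphism groups of countable structures. Such a structure is \emph{$\omega$-categorical} precisely when its automorphism group is \emph{oligomorphic}, that is, has finitely many orbits on $n$-tuples for every $n$.

The algebra of these three objects leaves little freedom in the choice of a topology. Each of $S_\N$ and $\N^\N$ has just one Polish semigroup topology~\cite{KR,EJMMMP}. Bardyla, Elliott, Mitchell, and P\'eresse~\cite{BEMP} found all the Polish semigroup topologies on $I_\N$, of which there are $\aleph_0$; see~\cite{BE} for related results on other monoids. An essential step in each of the three cases is to know the finest second countable semigroup topology, and this rests on automatic continuity. A topological group has \emph{automatic continuity} if every homomorphism from it to a second countable topological group is continuous. For a survey see~\cite{RSu}.

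An older notion is the \emph{small index property}, which asks that every subgroup of index less than $2^{\aleph_0}$ be open. It implies that every homomorphism to $S_\N$ is continuous. An $\omega$-categorical structure whose automorphism group has this property is determined, up to bi-interpretability and among $\omega$-categorical structures, by the abstract group~\cite{AZ}. The small index property was established for $S_\N$ in~\cite{DNT}, for the ordered rationals and the atomless Boolean algebra in~\cite{Truss}, and for the random graph and the $\omega$-stable $\omega$-categorical structures in~\cite{HHLS}. All of these groups were later shown to have automatic continuity~\cite{KR,RS}.

The familiar Polish groups without automatic continuity fit the same pattern. Their discontinuous homomorphisms come from Hamel bases, ultralimits in compact groups, or field automorphisms, and these groups also have non-open subgroups of countable index. Even $\GL_n(\mathbb C)$ acts faithfully on a countable set~\cite{Kallman,Thomas}. The two properties are known to differ for topological groups in general~\cite[Section 4]{EJMMMP}, but for the groups arising in model theory it has been unclear whether continuity can always be tested on countable sets. The survey of Marimon and Pinsker~\cite[Section 1]{MP} records the following as open, with reference to~\cite[Question 4.7]{EJMMMP}.

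\begin{question}\label{question}
If the automorphism group of a countable $\omega$-categorical structure has the small index property, does it have automatic continuity?
\end{question}

We show that the answer is no; see Theorem~\ref{main}. Some authors, including those of~\cite{EJMMMP,MP}, only require subgroups of countable index to be open; our example has the stronger property defined above. It also has no discontinuous unitary representations on a separable Hilbert space. We first construct a profinite example (Theorem~\ref{profinite}), and then realise it as a retract of an oligomorphic group (Theorem~\ref{transfer}). The same construction shows that a Polish group with the small index property can have the largest possible number of Polish group topologies (Theorem~\ref{topologies}).

The target of our discontinuous homomorphisms is built from von Neumann's continuous ring, the completion of a union of matrix algebras in the normalised rank metric. The unit group of this ring has automatic continuity~\cite{BS} and no non-trivial continuous unitary representations~\cite{ST}. We use neither result, but rather the classical fact that the ring is self-injective. This allows us to assign limits to arbitrary sequences, although the ring is not compact. Earlier work on automatic continuity for profinite groups includes~\cite{TZ,LW}. The passage from profinite to oligomorphic groups is a split version of a construction of Cherlin and Hrushovski, as developed in~\cite{EH,BEKP}.

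Section~\ref{section-results} defines the profinite example and states the results. We construct its discontinuous homomorphisms in Section~\ref{section-discontinuous}, and treat its subgroups and unitary representations in Section~\ref{section-small}. The oligomorphic group is built in Section~\ref{section-oligomorphic}, and Section~\ref{section-remaining} completes the proofs.

\section{Main results}\label{section-results}

We work in ZFC, and write $\N=\{1,2,\dots\}$ and $\cont=2^{\aleph_0}$. Functions act on the left. The unitary group $U(\ell^2)$ has the strong operator topology, which is Polish. A permutation group has \emph{no algebraicity} if the pointwise stabiliser of each finite set $F$ has only infinite orbits outside $F$.

\begin{theorem}\label{main}
There is a closed oligomorphic subgroup $G$ of $S_\N$, with no algebraicity, such that:
\begin{enumerate}[\rm (a)]
\item every subgroup of $G$ of index less than $\cont$ is open;
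\item every homomorphism from $G$ to $U(\ell^2)$ is continuous;
\item there are $2^{\cont}$ discontinuous homomorphisms from $G$ onto a Polish group $P$ that has a compatible bi-invariant metric.
\end{enumerate}
\end{theorem}

Parts (a) and (c) answer Question~\ref{question}. Part (b) covers all targets that embed topologically in $U(\ell^2)$, among them the second countable locally compact groups. The structure that we construct has an infinite language, and we make no claim about structures that are homogeneous in a finite language.

The following profinite group is responsible for this behaviour. Vector spaces and tensor products are over $\F_3$ unless stated otherwise.

\begin{definition}[\textbf{The group $H$}]\label{def-H}
For $k\in\N$, let $m_k=2^{2^k}$, and fix a vector space
\[
V_k=U_k\oplus Y_k^+\oplus Y_k^-,\qquad \dim Y_k^+=\dim Y_k^-=m_k,\qquad \dim V_k=2^{k+1}m_k.
\]
Let $H_k$ be the group of elements of $\SL(V_k)$ that fix $U_k$ pointwise, and let $H=\prod_{k\in\N}H_k$.
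\end{definition}

\begin{definition}[\textbf{The group $K$}]\label{def-K}
For $n\in\N$ and $h=(h_k)\in H$, let
\[
R_n=\End(V_1\otimes\dots\otimes V_n),\qquad \rho_n(h)=h_1\otimes\dots\otimes h_n\in R_n .
\]
The group $H$ acts on the additive group $M=\prod_{n\in\N}R_n$ by $h\cdot(x_n)=(\rho_n(h)x_n)$. We define $K=M\rtimes H$, with the product topology.
\end{definition}

We regard $M$, $H$, and each $H_k$ as subgroups of $K$, and write $M_{\geq j}=\prod_{n\geq j}R_n$ and $H_{\geq j}=\prod_{k\geq j}H_k$. The open subgroups $M_{\geq j}\rtimes H_{\geq j}$ form a neighbourhood basis at the identity of $K$. Thus $K$ is a second countable profinite group, and so is topologically isomorphic to a closed subgroup of $S_\N$.

Informally, the example works because the operators $h-1$, for $h\in H_k$, have rank at most $2^{-k}\dim V_k$, while their images together span $V_k$. A metric can recognise that these operators are small. A subgroup cannot, since it is closed under arbitrarily long sums.

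\begin{theorem}\label{profinite}
The profinite group $K$ satisfies {\rm (a)}, {\rm (b)}, and {\rm (c)} of Theorem~\ref{main}.
\end{theorem}

A Polish group $\Phi$ has \emph{ample generics} if its action on $\Phi^n$ by simultaneous conjugation has a comeagre orbit for every $n$. Theorem~\ref{main} will follow from Theorem~\ref{profinite} and the next result.

\begin{theorem}\label{transfer}
For every infinite second countable profinite group $\Gamma$, there is a closed oligomorphic subgroup of $S_\N$, with no algebraicity, which is a topological semidirect product $\Phi\rtimes\Gamma$ where $\Phi$ has ample generics.
\end{theorem}

Since $S_\N$, $\N^\N$, and $I_\N$ each have a finest second countable semigroup topology~\cite{EJMMMP}, one might hope to find such a topology on other monoids from their representations in $\N^\N$ or $I_\N$. This already fails for the groups above.

\begin{corollary}\label{monoids}
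Let $S$ be either of the groups $G$ and $K$.
\begin{enumerate}[\rm (i)]
\item Every semigroup homomorphism from $S$ to $\N^\N$, or to $I_\N$ with any Polish semigroup topology, is continuous.
\item There are exactly $2^{\cont}$ second countable Hausdorff group topologies on $S$, and no second countable topology contains all of them.
\end{enumerate}
\end{corollary}

A Polish group with automatic continuity has only one Polish group topology. Our last result shows that the small index property does not have this consequence, but that no closed subgroup of $S_\N$ can be proved in ZFC to be a counterexample.

\begin{theorem}\label{topologies}
{\rm (i)} There is a Polish group that has the small index property and exactly $2^{\cont}$ Polish group topologies.

{\rm (ii)} If ZFC is consistent, then it is consistent with ZFC that every closed subgroup of $S_\N$ with the small index property has a unique Polish group topology.
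\end{theorem}

\section{From ultrafilters to discontinuous homomorphisms}\label{section-discontinuous}

The aim of this section is to prove part (c) of Theorem~\ref{profinite}.

For $x\in R_n$, let $\rk(x)$ be the rank of $x$ divided by $\dim(V_1\otimes\dots\otimes V_n)$. We regard $R_n$ as a unital subring of $R_{n+1}$ by means of $x\mapsto x\otimes1$, which preserves $\rk$. Let $\cR$ be the completion of the countable ring $\bigcup_nR_n$ in the metric $\rk(x-y)$. This is von Neumann's continuous ring over $\F_3$. It is a Polish ring, and the continuous extension of $\rk$ satisfies
\[
\rk(x+y)\leq\rk(x)+\rk(y),\qquad \rk(xy)\leq\min\{\rk(x),\rk(y)\}.
\]

The completion of a von Neumann regular ring with respect to a rank function is left and right self-injective~\cite[Theorems 19.6 and 19.7]{Goodearl}. A union of a chain of matrix algebras is regular, and so we have the following.

\begin{theorem}[{\cite[Chapter 19]{Goodearl}}]\label{injective}
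If $A$ is a submodule of a left $\cR$-module $B$, then every $\cR$-linear map $A\to\cR$ extends to an $\cR$-linear map $B\to\cR$.
\end{theorem}

\begin{lemma}\label{rho}
The limit $\rho(h)=\lim_n\rho_n(h)$ exists in $\cR$ for every $h\in H$, and $\rk(\rho(h)-\rho_n(h))\leq2^{-n}$. The map $\rho$ is a continuous homomorphism from $H$ to the group of units of $\cR$.
\end{lemma}
\begin{proof}
The operator $h_{n+1}-1$ vanishes on $U_{n+1}$, whose codimension is $2^{-n-1}\dim V_{n+1}$. Hence
\[
\rk(\rho_{n+1}(h)-\rho_n(h))=\rk\big(\rho_n(h)\otimes(h_{n+1}-1)\big)\leq2^{-n-1}.
\]
This gives the convergence and the estimate. Each $\rho_n$ is continuous, multiplicative, and maps $1$ to $1$, and so the same holds for the uniform limit $\rho$.
\end{proof}

Let $H$ act on the additive group of $\cR$ by $h\cdot x=\rho(h)x$, and define
\[
P=\cR\rtimes H.
\]
By Lemma~\ref{rho}, this is a Polish group in the product topology. The conjugate of $(x,h)$ by $(y,g)$ is
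\[
\big(\rho(g)x+(1-\rho(ghg^{-1}))y,\ ghg^{-1}\big).
\]
If $h\in H_{\geq n+1}$, then its first entry has rank at most $\rk(x)+2^{-n}$ and its second lies in $H_{\geq n+1}$. So $P$ has a basis of conjugation-invariant neighbourhoods of the identity, and therefore a compatible bi-invariant metric.

Let $\cU$ be a non-principal ultrafilter on $\N$. The sequences that converge along $\cU$ form a submodule of the left $\cR$-module $\cR^\N$, and the limit along $\cU$ is $\cR$-linear on this submodule. By Theorem~\ref{injective}, we may fix an $\cR$-linear map
\[
L_\cU:\cR^\N\to\cR
\]
such that $L_\cU(x)=\lim_{n\to\cU}x_n$ whenever this limit exists. Note that $M\subseteq\cR^\N$.

\begin{lemma}\label{phi}
For every non-principal ultrafilter $\cU$, the map $\phi_\cU:K\to P$ given by $\phi_\cU(x,h)=(L_\cU(x),h)$ is a discontinuous surjective homomorphism. Distinct ultrafilters give distinct maps.
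\end{lemma}
\begin{proof}
Let $x\in M$ and $h\in H$. The $n$th entry of $h\cdot x-\rho(h)x$ is $(\rho_n(h)-\rho(h))x_n$, which tends to $0$ by Lemma~\ref{rho}. Hence
\begin{equation}\label{equivariance}
L_\cU(h\cdot x)=L_\cU(\rho(h)x)=\rho(h)L_\cU(x).
\end{equation}
Since $L_\cU$ is additive, $\phi_\cU$ is a homomorphism.

Every element of $\cR$ is the limit of a sequence $(x_n)$ with $x_n\in R_n$, and finitely many terms can be replaced by $0$. Thus $L_\cU(M_{\geq j})=\cR$ for every $j$. It follows that $\phi_\cU$ is surjective and is not continuous at the identity. Finally, the characteristic function $1_A$ of a set $A\subseteq\N$ belongs to $M$, and $L_\cU(1_A)=1$ if and only if $A\in\cU$.
\end{proof}

There are $2^{\cont}$ non-principal ultrafilters on $\N$, and so Theorem~\ref{profinite}(c) follows.

\section{From small index to open subgroups}\label{section-small}

Here we prove parts (a) and (b) of Theorem~\ref{profinite}. The following definition lets us treat them together.

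\begin{definition}[\textbf{Narrow length function}]
A \emph{length function} on a group $S$ is a map $\ell:S\to[0,\infty)$ such that $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$, and $\ell(gh)\leq\ell(g)+\ell(h)$. It is \emph{narrow} if, for every $\eps>0$, the group $S$ is the union of fewer than $\cont$ sets $X$ such that $\ell(g^{-1}h)<\eps$ for all $g,h\in X$. For $A\subseteq S$ we write $\ell[A]=\sup\{\ell(g):g\in A\}$.
\end{definition}

If $W$ is a subgroup of index less than $\cont$, then the characteristic function of $S\setminus W$ is a narrow length function. So is $g\mapsto\|\pi(g)\xi-\xi\|$, for any homomorphism $\pi:S\to U(\ell^2)$ and any vector $\xi$, because $\ell^2$ is separable. The composite of a homomorphism with a narrow length function is again narrow.

Given a narrow length function $\ell$ on $K$, we take three steps:
\begin{enumerate}[\rm (1)]
\item in Lemma~\ref{H-small} we show that $\ell$ is small on $H_{\geq n}$ for large $n$;
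\item in Lemma~\ref{hump} we deduce that $\ell$ is small on certain subgroups $E_{k,j}$ of $M$;
\item in Lemma~\ref{spread} we show that the conjugates of $E_{k,j}$ generate $M_{\geq j}$, in a quantitative sense.
\end{enumerate}

We call $t\in H_k$ a \emph{standard involution} if $t^2=1$ and $\dim\ker(t+1)=m_k$. An example is the map $\tau_k$ that equals $-1$ on $Y_k^-$ and $1$ on $U_k\oplus Y_k^+$; its determinant is $1$ because $m_k$ is even. Let $T_k$ consist of the identity and the standard involutions of $H_k$.

We use the theorem of Liebeck and Shalev~\cite[Theorem 1.1]{LS}: there is a constant $c$ such that, if $X$ is a non-trivial conjugation-invariant subset of a finite non-abelian simple group $S$, then $X^n=S$ for every integer $n\geq c\log|S|/\log|X|$.

\begin{lemma}\label{width}
There is $C\in\N$ such that $H_k=T_k^{\,C}$ for all $k\in\N$.
\end{lemma}
\begin{proof}
We omit the subscript $k$ from $V_k$, $U_k$, $Y_k^\pm$, $m_k$, and $\tau_k$. Put $Y=Y^+\oplus Y^-$, and regard $\SL(Y)$ as a subgroup of $H_k$.

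Suppose that $b\in\End(V)$ vanishes on $U\oplus Y^+$ and has image in $U\oplus Y^+$. Then $\tau b=b$, $b\tau=-b$, and $b^2=0$, and so $(1+b)\tau=\tau-b$ is an involution. It is standard, since it acts as $1$ on $U\oplus Y^+$ and as $-1$ on the quotient. Thus $1+b\in T_k^2$. The same holds with $Y^+$ and $Y^-$ exchanged. Every element of $H_k$ has the form $s(1+b)(1+b')$, where $s\in\SL(Y)$, the maps $b$ and $b'$ have image in $U$, and they vanish on $U\oplus Y^+$ and $U\oplus Y^-$, respectively. Hence $H_k=\SL(Y)T_k^4$.

Taking $b$ with image in $Y^+$, we obtain $3^{m^2}$ standard involutions in $\SL(Y)$, with distinct images in the simple group $\PSL(Y)$. This group has order at most $3^{4m^2}$. By the Liebeck--Shalev theorem, each of its elements is a product of $\lceil4c\rceil$ images of standard involutions of $\SL(Y)$. The non-trivial central element of $\SL(Y)$ is the product of the two standard involutions that negate $Y^+$ and $Y^-$ and fix the other summands. So we may take $C=\lceil4c\rceil+6$.
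\end{proof}

The next lemma places a standard involution in the centre of a large extraspecial $2$-group. The use of nilpotent groups of class two to obstruct actions on countable sets goes back to McKenzie~\cite{McKenzie}, and trees of elements are used to prove the small index property in~\cite{HHLS}.

\begin{lemma}\label{graph}
Let $t\in T_k$, and let $\mathcal G$ be a graph, without loops, on the set $\{0,1\}^k$. Then there are $f_s,g_s\in H_k$, for $s\in\{0,1\}^k$, such that for all $r,s\in\{0,1\}^k$
\[
[f_r^{-1}f_s,\ g_r^{-1}g_s]=
\begin{cases}
t&\text{if $r$ and $s$ are adjacent in $\mathcal G$,}\\
1&\text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{proof}
If $t=1$, then take every element to be $1$. Otherwise, let $A$ be the $\F_2$-vector space with basis $(\delta_s)_{s\in\{0,1\}^k}$, and let $\langle\cdot,\cdot\rangle$ be the bilinear form for which this basis is orthonormal. Since $|A|=m_k$, there is a basis $(e_v)_{v\in A}$ of $\ker(t+1)$. For $a,b\in A$, let $X_a$ and $Z_b$ be the identity on $\ker(t-1)\supseteq U_k$, and let
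\[
X_ae_v=e_{v+a},\qquad Z_be_v=(-1)^{\langle v,b\rangle}e_v .
\]
For non-zero $a$ and $b$, these maps have determinant $(-1)^{m_k/2}=1$. Thus $a\mapsto X_a$ and $b\mapsto Z_b$ are homomorphisms from $A$ to $H_k$, and $[X_a,Z_b]=t^{\langle a,b\rangle}$.

Order $\{0,1\}^k$ linearly, and let $b_s$ be the sum of the vectors $\delta_r$ such that $r<s$ and $r$ is adjacent to $s$. Then $\langle\delta_r+\delta_s,\,b_r+b_s\rangle=1$ if and only if $r$ and $s$ are adjacent. So $f_s=X_{\delta_s}$ and $g_s=Z_{b_s}$ are as required.
\end{proof}

\begin{lemma}\label{H-small}
If $\ell$ is a narrow length function on $H$, then $\ell[H_{\geq n}]\to0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Fix $\eps>0$, and let $T=\prod_kT_k$. For $t\in T$ and $A\subseteq\N$, let $t_A\in T$ agree with $t$ in the coordinates from $A$ and be trivial elsewhere.

\begin{claim}\label{tree}
If $t\in T$ and $A_d\subseteq\{d,d+1,\dots\}$ for every $d\in\N$, then $\ell(t_{A_d})<4\eps$ for some $d$.
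\end{claim}
\begin{proof}
For distinct binary sequences $r$ and $s$ of equal length, let $\Delta(r,s)\in\N$ be the first position at which they differ. Declare distinct $r,s\in\{0,1\}^k$ to be adjacent when $k\in A_{\Delta(r,s)}$. Apply Lemma~\ref{graph} to this graph and the $k$th coordinate $t_k$ of $t$, to obtain $f_s,g_s\in H_k$ for $s\in\{0,1\}^k$. For $\alpha\in\{0,1\}^\N$, define elements of $H$ by
\[
f_\alpha=(f_{\alpha{\restriction}k})_{k\in\N},\qquad g_\alpha=(g_{\alpha{\restriction}k})_{k\in\N}.
\]

Cover $H$ by fewer than $\cont$ sets as in the definition of narrowness. There are fewer than $\cont$ pairs of these sets, and so there are $\alpha\neq\beta$ with $\ell(f_\alpha^{-1}f_\beta)<\eps$ and $\ell(g_\alpha^{-1}g_\beta)<\eps$. Let $d=\Delta(\alpha,\beta)$ and $u=[f_\alpha^{-1}f_\beta,\,g_\alpha^{-1}g_\beta]$, so that $\ell(u)<4\eps$. If $k<d$, then $\alpha{\restriction}k=\beta{\restriction}k$ and $u_k=1$. If $k\geq d$, then $u_k=t_k$ when $k\in A_d$, and $u_k=1$ otherwise. Hence $u=t_{A_d}$.
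\end{proof}

There is $n\in\N$ such that $\ell(t)<4\eps$ for every finitely supported $t\in T\cap H_{\geq n}$. Indeed, otherwise we could choose $t^{(1)},t^{(2)},\ldots\in T$ of length at least $4\eps$, with pairwise disjoint finite supports $A_d\subseteq\{d,d+1,\dots\}$. An element $t\in T$ with $t_{A_d}=t^{(d)}$ for all $d$ would then contradict Claim~\ref{tree}.

Now let $t\in T\cap H_{\geq n}$ be arbitrary. Claim~\ref{tree}, with $A_d=\{d,d+1,\dots\}$, gives $d$ such that $\ell(t_{A_d})<4\eps$. The remaining factor $t_{\N\setminus A_d}$ of $t$ is finitely supported, and so $\ell(t)<8\eps$. Applying Lemma~\ref{width} in each coordinate, we get $H_{\geq n}=(T\cap H_{\geq n})^C$. Therefore $\ell[H_{\geq n}]\leq8C\eps$.
\end{proof}

We turn to $M$. For $k\leq j$, define
\[
E_{k,j}=\{x\in M:\tau_j\cdot x=-x,\text{ and }\tau_i\cdot x=x\text{ whenever }k\leq i<j\}.
\]
Since $\tau_j$ acts trivially on $R_n$ for $n<j$, we have $E_{k,j}\subseteq M_{\geq j}$. The next proof is a gliding hump argument, of the kind used in automatic continuity for Banach algebras~\cite[Chapter 5]{Dales}.

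\begin{lemma}\label{hump}
If $\ell$ is a narrow length function on $K$ and $k\in\N$, then $\ell[E_{k,j}]\to0$ as $j\to\infty$.
\end{lemma}
\begin{proof}
Let $x\in M$. In the group $K$, the element $x-\tau_j\cdot x$ of $M$ is the product of $x\tau_jx^{-1}$ and $\tau_j$. Both $h\mapsto\ell(xhx^{-1})$ and $h\mapsto\ell(h)$ are narrow length functions on $H$. By Lemma~\ref{H-small}, it follows that
\begin{equation}\label{pointwise}
\lim_{j\to\infty}\ell(x-\tau_j\cdot x)=0\quad\text{for every }x\in M.
\end{equation}

Suppose that the lemma fails. Then there are $\eps>0$, an infinite set $I\subseteq\{k,k+1,\dots\}$, and elements $z_j\in E_{k,j}$ with $\ell(z_j)>2\eps$ for $j\in I$. We recursively choose $y_j\in\{0,z_j\}$, for $j\in I$, so that the sum $w_j=\sum_{i\in I,\,i\leq j}y_i$ satisfies
\[
\ell(w_j-\tau_j\cdot w_j)>\eps.
\]
This is possible, because the two choices of $y_j$ give values of $w_j-\tau_j\cdot w_j$ that differ by $2z_j=-z_j$.

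Since $y_i\in M_{\geq i}$, the sum $x=\sum_{i\in I}y_i$ converges in $M$. If $i,j\in I$ and $j<i$, then $\tau_j$ fixes $y_i$. Hence $x-\tau_j\cdot x=w_j-\tau_j\cdot w_j$ for all $j\in I$, which contradicts~\eqref{pointwise}.
\end{proof}

\begin{lemma}\label{spread}
Let $k\leq j$, let $J=H_k\times\dots\times H_j$, and let $x\in M_{\geq j}$. There are a finite $J$-invariant subspace $N$ of $M$ containing $x$, and a subspace $D$ of $N\cap E_{k,j}$, with the following property. For every non-zero linear map $\lambda:N\to\F_3$, at least one third of the pairs $(h,y)\in J\times D$ satisfy $\lambda(h\cdot y)\neq0$.
\end{lemma}
\begin{proof}
For $n\geq j$, the $J$-module $R_n$ is a direct sum of copies of the finite-dimensional module $V_k\otimes\dots\otimes V_j$. So we may identify $M_{\geq j}$ with $V_k\otimes\dots\otimes V_j\otimes Z$, for some vector space $Z$ on which $J$ acts trivially. Choose a finite-dimensional subspace $Z_0$ of $Z$ such that $x$ belongs to
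\[
N=V_k\otimes\dots\otimes V_j\otimes Z_0 .
\]
Put $D_i=Y_i^+$ for $k\leq i<j$, put $D_j=Y_j^-$, and let $D=D_k\otimes\dots\otimes D_j\otimes Z_0$. Then $D\subseteq N\cap E_{k,j}$.

\begin{claim}\label{one-factor}
If $k\leq i\leq j$, the linear map $\mu:V_i\to\F_3$ is non-zero, and $h_i\in H_i$ is uniformly random, then $\mu$ vanishes on $h_iD_i$ with probability at most $2\cdot3^{-m_i}$.
\end{claim}
\begin{proof}
Write $m=m_i$, and let $\mathcal X\subseteq V_i^m$ be the set of tuples that are linearly independent modulo $U_i$. The group $H_i$ is transitive on $\mathcal X$. Indeed, any such tuple extends to a basis of a complement of $U_i$, and one of the $m$ added vectors can be rescaled to adjust the determinant. Thus the image under $h_i$ of a fixed basis of $D_i$ is uniformly distributed on $\mathcal X$. The proportion of $V_i^m$ lying outside $\mathcal X$ is at most $\sum_{r=0}^{m-1}3^{r-2m}<1/2$, and the proportion lying in $(\ker\mu)^m$ is $3^{-m}$. The claim follows.
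\end{proof}

Let $\lambda:N\to\F_3$ be linear and non-zero, and choose a pure tensor $v_k\otimes\dots\otimes v_j\otimes z$ on which it does not vanish. Choose $h_k,\dots,h_j$ independently and uniformly, in this order. At stage $i$, we try to replace $v_i$ by a vector of $h_iD_i$, keeping the other current factors fixed and the value of $\lambda$ non-zero. Conditional on any successful outcome of the earlier stages, this fails with probability at most $2\cdot3^{-m_i}$, by Claim~\ref{one-factor}. Since $\sum_{i\geq1}2\cdot3^{-m_i}<1/2$, the map $\lambda$ is non-zero on $h\cdot D$ for at least half of all $h\in J$. For each such $h$, exactly two thirds of all $y\in D$ satisfy $\lambda(h\cdot y)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{profinite}]
Part (c) was proved in Section~\ref{section-discontinuous}.

(a) Let $W$ be a subgroup of $K$ of index less than $\cont$. Applying Lemmas~\ref{H-small} and~\ref{hump} to the characteristic function of $K\setminus W$, we find $k\leq j$ such that $W$ contains $H_{\geq k}$ and $E_{k,j}$. Let $x\in M_{\geq j}$, and take $J$, $N$, and $D$ from Lemma~\ref{spread}. The elements $h\cdot y=hyh^{-1}$, for $h\in J$ and $y\in D$, belong to $W$. No non-zero linear functional on $N$ vanishes on all of them, and so they span $N$. Since the field is $\F_3$, they generate $N$ as a group, and hence $x\in W$. Thus $W$ contains $M_{\geq j}\rtimes H_{\geq j}$ and is open.

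(b) Let $\pi:K\to U(\ell^2)$ be a homomorphism. Given $\eta\in\ell^2$ and $\eps>0$, Lemma~\ref{H-small} provides $k$ such that $\pi(H_{\geq k})\eta$ lies within distance $\eps$ of $\eta$. The vector of least norm in the closed convex hull of this orbit is fixed by $H_{\geq k}$, and is within distance $\eps$ of $\eta$. So the vectors fixed by some $H_{\geq k}$ are dense. It therefore suffices to take a vector $\xi$ fixed by $H_{\geq k}$, and to show that $\ell(g)=\|\pi(g)\xi-\xi\|$ tends to $0$ as $g\to1$. Note that $\ell(h\cdot y)=\ell(yh)=\ell(y)$ for all $h\in H_{\geq k}$ and $y\in M$.

Let $j\geq k$ and $x\in M_{\geq j}$, and take $J$, $N$, and $D$ from Lemma~\ref{spread}. Since $N$ is a finite elementary abelian $3$-group, there is an orthogonal decomposition $\xi=\sum_\lambda\xi_\lambda$, indexed by the linear maps $\lambda:N\to\F_3$, such that $\pi(y)\xi_\lambda=\zeta^{\lambda(y)}\xi_\lambda$ for $y\in N$. Here $\zeta$ is a primitive cube root of unity. As $|\zeta-1|^2=3$, we have
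\[
\ell(y)^2=3\sum_{\lambda(y)\neq0}\|\xi_\lambda\|^2\qquad\text{for all }y\in N.
\]
Averaging this identity and using Lemma~\ref{spread}, we obtain
\[
\ell[E_{k,j}]^2\geq\frac1{|J||D|}\sum_{h\in J}\sum_{y\in D}\ell(h\cdot y)^2\geq\sum_{\lambda\neq0}\|\xi_\lambda\|^2\geq\frac{\ell(x)^2}{3}.
\]
Hence $\ell[M_{\geq j}\rtimes H_{\geq j}]=\ell[M_{\geq j}]\leq\sqrt3\,\ell[E_{k,j}]$, and this tends to $0$ by Lemma~\ref{hump}.
\end{proof}

\section{From profinite groups to oligomorphic groups}\label{section-oligomorphic}

In this section we prove Theorem~\ref{transfer}. It is known that every second countable profinite group is a quotient of a closed oligomorphic group, obtained by permuting the colours of a generic colouring of tuples~\cite{EH,BEKP}. We choose the arities so that the quotient map has a continuous homomorphic section.

Let $\Gamma_1>\Gamma_2>\cdots$ be open normal subgroups of $\Gamma$ forming a neighbourhood basis at the identity, and put
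\[
Q_j=\Gamma/\Gamma_j,\qquad n_j=1+\sum_{i<j}|Q_i|,\qquad \Omega=\bigsqcup_{j\in\N}Q_j .
\]
Left translation embeds $\Gamma$ topologically in $\Sym(\Omega)\cong S_\N$.

\begin{definition}[\textbf{Coloured set}]
A \emph{coloured set} is a set $A$ together with, for every $j\in\N$, a function $c_j$ from the set of injective $n_j$-tuples in $A$ to $Q_j$. We regard it as a relational structure with one $n_j$-ary relation for each element of $Q_j$.
\end{definition}

Two finite coloured sets can be amalgamated over a common substructure: take their union, with no further identifications, and give the identity colour to every tuple contained in neither of them. We call this the \emph{free amalgam}. So the finite coloured sets form a Fra\"iss\'e class.

\begin{lemma}\label{colouring}
There are $\Gamma$-equivariant functions $c_j$ that make $\Omega$ a Fra\"iss\'e limit of the class of finite coloured sets.
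\end{lemma}
\begin{proof}
By the choice of $n_j$, every injective $n_j$-tuple in $\Omega$ has an entry in $Q_i$ for some $i\geq j$. Its stabiliser in $\Gamma$ is therefore contained in $\Gamma_j$, which acts trivially on $Q_j$. It follows that any assignment of colours to tuples in pairwise distinct $\Gamma$-orbits extends to a $\Gamma$-equivariant colouring.

A \emph{requirement} consists of a finite set $F\subseteq\Omega$ and a choice of a colour in $Q_j$ for every injective $n_j$-tuple in $F\cup\{*\}$ that contains the new symbol $*$, for all $j$. There are countably many requirements. Assign pairwise distinct indices $i$ to them, so that $F\subseteq\bigcup_{l<i}Q_l$ in each case. For each requirement, substitute the identity element $a$ of $Q_i$ for $*$, and give the resulting tuples the prescribed colours.

These tuples lie in pairwise distinct orbits. To see this, suppose that $\gamma\in\Gamma$ maps one of them to another. The largest $i$ such that they meet $Q_i$ is the same for both, and so they come from the same requirement. Each has $a$ as its only entry in $Q_i$. Hence $\gamma a=a$, so $\gamma\in\Gamma_i$, and $\gamma$ fixes $F$ pointwise. The two tuples are therefore equal.

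Extend the assignment to an equivariant colouring. Every one-point extension of every finite substructure of $\Omega$ is then realised in $\Omega$, and this property characterises the Fra\"iss\'e limit.
\end{proof}

Fix such a colouring of $\Omega$, and let $\Phi$ be its automorphism group. There are finitely many coloured sets of each finite size, and so $\Phi$ is oligomorphic. Every one-point extension is realised infinitely often, and so $\Phi$ has no algebraicity. The next lemma is a standard application of the method of~\cite{HHLS,KR}.

\begin{lemma}\label{ample}
The group $\Phi$ has ample generics.
\end{lemma}
\begin{proof}
Herwig~\cite{Herwig} proved that every finite structure $A$ in a finite relational language is a substructure of a finite structure $B$ such that every partial automorphism of $A$ extends to an automorphism of $B$. Apply this to a finite coloured set $A$, using only the relations of arity at most $|A|$. Make $B$ a coloured set as follows. An injective $n_j$-tuple that satisfies exactly one of these relations receives the corresponding colour, and every other injective $n_j$-tuple receives the identity colour. The colours on $A$ are unchanged, and every automorphism of $B$ preserves the new colouring. So Herwig's statement also holds within the class of finite coloured sets.

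An \emph{$n$-system} is a finite coloured set with $n$ partial automorphisms. An embedding of $n$-systems is an embedding of coloured sets under which each of these maps is extended by its counterpart. By~\cite[Theorem 6.2]{KR}, there is a comeagre orbit in $\Phi^n$ if the $n$-systems have the joint embedding and weak amalgamation properties. The latter holds whenever some cofinal subclass has the amalgamation property.

By the first paragraph, the systems whose $n$ maps are all automorphisms form a cofinal subclass. If two such systems extend a third, then the unions of corresponding automorphisms are automorphisms of the free amalgam. So this subclass has the amalgamation property. Amalgamating over the empty system gives the joint embedding property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
The pairs $(g,\gamma)\in\Sym(\Omega)\times\Gamma$ such that
\[
c_j(g\bar a)=\gamma\,c_j(\bar a)\quad\text{for all $j$ and all injective $n_j$-tuples $\bar a$}
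\]
form a closed subgroup. Since $\Gamma$ is compact, the projection $G$ of this subgroup to $\Sym(\Omega)$ is closed. It contains $\Phi$, and so it is oligomorphic and has no algebraicity.

For such a pair, the image of $\gamma$ in $Q_j$ is $c_j(g\bar a)c_j(\bar a)^{-1}$, where $\bar a$ is any one injective $n_j$-tuple. Hence $\gamma$ is determined by $g$, and $r(g)=\gamma$ defines a continuous homomorphism $r:G\to\Gamma$ with kernel $\Phi$. The colouring is equivariant, and so $\Gamma\leq G$ and $r$ is the identity on $\Gamma$. The multiplication map $\Phi\times\Gamma\to G$ therefore has the continuous inverse $g\mapsto(g\,r(g)^{-1},r(g))$. Thus $G=\Phi\rtimes\Gamma$ as a topological group, and Lemma~\ref{ample} completes the proof.
\end{proof}

\section{Proofs of the remaining main results}\label{section-remaining}

It remains to prove Theorem~\ref{main}, Corollary~\ref{monoids}, and Theorem~\ref{topologies}. We begin with the answer to Question~\ref{question}.

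\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{transfer} to $K$, to obtain $G=\Phi\rtimes K$, and let $r:G\to K$ be the projection. A Polish group with ample generics has the small index property and automatic continuity~\cite[Theorems 6.9 and 6.24]{KR}. This applies to $\Phi$.

(a) A subgroup of $G$ of index less than $\cont$ meets each of $\Phi$ and $K$ in a subgroup of index less than $\cont$. By the above and Theorem~\ref{profinite}, these intersections are open in $\Phi$ and $K$, respectively. Their product is a neighbourhood of the identity in $G$.

(b) In the same way, a homomorphism $\pi:G\to U(\ell^2)$ is continuous on $\Phi$ and on $K$. Since $\pi(g)=\pi(g\,r(g)^{-1})\,\pi(r(g))$, it is continuous on $G$.

(c) The homomorphisms $\phi_\cU\circ r:G\to P$ restrict on $K$ to those of Lemma~\ref{phi}. So they are surjective, discontinuous, and pairwise distinct.
\end{proof}

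\begin{proof}[Proof of Corollary~\ref{monoids}]
(i) Let $\theta:S\to\N^\N$ be a semigroup homomorphism. Then $S$ acts by permutations on the image of the idempotent $\theta(1)$, and the point stabilisers are open by the small index property. Since $\theta(g)(n)=\theta(g)(\theta(1)(n))$, each function $g\mapsto\theta(g)(n)$ is locally constant. Hence $\theta$ is continuous.

If $\theta:S\to I_\N$ is a semigroup homomorphism, then every $\theta(g)$ is a permutation of the domain of $\theta(1)$, and again the point stabilisers are open. For $m,n\in\N$, the preimages under $\theta$ of the sets
\[
\{f:f(m)=n\},\qquad\{f:m\notin\operatorname{dom}(f)\},\qquad\{f:n\notin\operatorname{im}(f)\}
\]
are therefore open. These sets generate a topology that contains every Polish semigroup topology on $I_\N$; see~\cite{EJMMMP,BEMP}.

(ii) Each of the $2^{\cont}$ homomorphisms $\phi:S\to P$ found above is continuous for some second countable Hausdorff group topology on $S$, namely that induced by the embedding $g\mapsto(g,\phi(g))$ into $S\times P$. On the other hand, a single second countable topology makes at most $\cont$ maps to $P$ continuous, since these maps are determined by their values on a countable dense set. So $2^{\cont}$ distinct topologies arise, and no second countable topology contains them all. Finally, a set of cardinality $\cont$ has at most $(2^{\cont})^{\aleph_0}=2^{\cont}$ second countable topologies.
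\end{proof}

\begin{proof}[Proof of Theorem~\ref{topologies}]
(i) Let $\widetilde P=\cR^\N\rtimes H$, where $h$ acts on every coordinate as left multiplication by $\rho(h)$. This is a Polish group in the product topology.

Partition $\N$ into infinite sets $A_1,A_2,\dots$, and choose non-principal ultrafilters $\cU_i$ with $A_i\in\cU_i$. By~\eqref{equivariance}, the map
\[
\psi:K\to\widetilde P,\qquad\psi(x,h)=\big((L_{\cU_i}(x))_{i\in\N},\,h\big)
\]
is a homomorphism. Given $(a_i)\in\cR^\N$ and $j\in\N$, there is $x\in M_{\geq j}$ such that $x_n\to a_i$ along $A_i$ for every $i$. Hence $\psi$ is surjective and maps $M_{\geq j}\rtimes H_{\geq j}$ onto the open subgroup $\cR^\N\rtimes H_{\geq j}$. If $W\leq\widetilde P$ has index less than $\cont$, then $\psi^{-1}(W)$ is open by Theorem~\ref{profinite}, and so $W$ is open. Thus $\widetilde P$ has the small index property.

For a non-principal ultrafilter $\cU$, define $\theta_\cU:\widetilde P\to\widetilde P$ by
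\[
\theta_\cU(x,h)=\big(x+(L_\cU(x),0,0,\dots),\,h\big).
\]
This is a homomorphism because $L_\cU$ is $\cR$-linear. Since $L_\cU$ vanishes on finitely supported sequences, replacing $L_\cU$ by $-L_\cU$ gives an inverse. If $\cU\neq\cV$, then $\theta_\cU\theta_\cV^{-1}$ is not the identity, but it fixes the dense set of pairs $(x,h)$ with $x$ finitely supported. So it is discontinuous. Pulling back the topology of $\widetilde P$ along the automorphisms $\theta_\cU$ therefore gives $2^{\cont}$ distinct Polish group topologies. As in the previous proof, there cannot be more.

(ii) Shelah~\cite[Section 7]{Shelah} proved that if ZFC is consistent, then so is ZFC together with the statement that every set of reals definable from real and ordinal parameters has the Baire property. Assume this statement. The same then holds for such subsets of any Polish space coded by a real.

Let $S$ be a closed subgroup of $S_\N$ with the small index property, and let $\psi:S'\to S$ be an abstract isomorphism from a Polish group $S'$. We must show that $\psi$ is a homeomorphism. We may take $S'$ to be a closed subgroup of the homeomorphism group of the Hilbert cube~\cite[Theorem 9.18]{Kechris}, so that $S'$ is coded by a real.

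Choose a countable set $D\subseteq S'$ such that $\psi(D)$ is dense in $S$. If a homomorphism $\psi':S'\to S_\N$ agrees with $\psi$ on $D$, then $\psi'\psi^{-1}:S\to S_\N$ is continuous, by the small index property, and is the identity on $\psi(D)$. Hence $\psi'=\psi$. So $\psi$ is the unique homomorphism from $S'$ to $S_\N$ extending $\psi{\restriction}D$, and this is a definition of $\psi$ from real parameters. It follows that $\psi$ is Baire measurable, and therefore continuous~\cite[Theorem 9.10]{Kechris}. By the open mapping theorem for Polish groups, it is a homeomorphism.
\end{proof}

We do not know whether the conclusion of Theorem~\ref{topologies}(ii) is a theorem of ZFC.

\end{document}
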